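# Exact uniform rates in nonparametric regression for locally stationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider regression with a time-varying mean function, locally stationary covariates and polynomially strongly mixing data. Vogt (2012) bounded the uniform error of the Nadaraya–Watson estimator in this model. We determine the exact worst-case order of this error, logarithms included, for every mixing exponent $\beta>0$, every moment order $s>2$ and every local stationarity index $\rho>0$. This gives necessary and sufficient conditions for the estimator, with the usual bandwidth, to attain the rate known for independent data. The local linear estimator is shown to have no nonstationarity bias. Finally, we find the minimax uniform rate over the same parameter range, together with an estimator that attains it without knowledge of $\beta$, $s$ or $\rho$.

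## 1. Introduction

The law of an observed time series often drifts over the sampling period. Local stationarity, which goes back to Dahlhaus [1], describes such data through stationary approximations that are valid over short stretches of time. Vogt [16] developed kernel methods for the model

$$Y_{t,T}=m\Big(\frac tT,X_{t,T}\Big)+\varepsilon_{t,T},\qquad \mathbb E[\varepsilon_{t,T}\mid X_{t,T}]=0,\qquad t=1,\dots,T, \tag{1}$$

with locally stationary covariates in $\mathbb R^d$. His Theorem 4.2 bounds the uniform error of the Nadaraya–Watson (NW) estimator with bandwidth $h$ by

$$O_p\bigg(\sqrt{\frac{\log T}{Th^{d+1}}}+\frac1{T^rh^d}+h^2\bigg),\qquad r=\min\{\rho,1\}. \tag{2}$$

Here $\rho$ measures the quality of the stationary approximation. The errors have $s>2$ moments, and the mixing coefficients are $O(k^{-\beta})$ with $\beta>(2+s(d+2))/(s-2)$. The bandwidth has to satisfy $T^rh^{d+r}\to\infty$ and

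$$\frac{\log T\,\log\log T}{T^\theta h^{d+1}}\to0,\qquad \theta=\frac{\beta(1-2/s)-2/s-d-2}{\beta+2-d}. \tag{3}$$

Conditions of type (3) stem from Hansen [6] and Kristensen [8], and they persist in recent work such as Matsuoka and Torrent [10]. The closest successor of (2) that we know is due to Park [12]. Under the same restrictions, he replaces the middle term by $T^{-r}h^{-(d-1)}$ for the local linear estimator. Zhang and Wu [17] obtain uniform bounds under a different dependence concept.

In Section 3, we replace (2) by a bound that is attained, and we remove both (3) and the lower bound on $\beta$. In Section 4, we determine the best rate among all estimators. The following table shows when the rate $(\log T/T)^{2/(d+5)}$ of Stone [15] is reached. Its first three rows refer to $h=(\log T/T)^{1/(d+5)}$ and also require $s>(d+5)/2$.

| Estimator | Mixing | Local stationarity |
|---|---|---|
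| NW, sufficient [16] | $\beta>\frac{(4d+6)s+d+5}{2s-d-5}$ | $\rho\ge\frac{d+2}{d+5}$ |
| Local linear, sufficient [12] | $\beta>\frac{(4d+6)s+d+5}{2s-d-5}$ | $\rho\ge\frac{d+1}{d+5}$ |
| NW, necessary and sufficient (Corollary 3.1) | $\beta\ge\frac{(d+3)s}{2s-d-5}$ | $\rho\ge\frac{d+1}{d+4}$ |
| Best estimator, necessary and sufficient (Section 4) | $\beta\ge\min\{\frac4d,\frac{2s-2}{s-2}\}$ | $\rho\ge\frac d{d+4}$ |

The usual proofs sum a tail inequality over a grid and thereby pay the mixing remainder at every grid point. We alternate union bounds with the stopping-time argument of Hoffmann-Jørgensen [7], so that the remainder is paid only once per time window. An adaptation of that argument to $\varphi$-mixing sequences appears in Peligrad [13].

## 2. Local stationarity

We use the definition of [16]. Throughout, $\|\cdot\|$ is the maximum norm.

**Definition 2.1.** The array $\{X_{t,T}\}$ is locally stationary with index $\rho>0$ and constant $C_0$ if, for every $u\in[0,1]$, there is a strictly stationary process $\{X_t(u)\}$ with marginal density $f(u,\cdot)$ such that

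$$\|X_{t,T}-X_t(u)\|\le\Big(\Big|\frac tT-u\Big|+\frac1T\Big)U_{t,T}(u)\quad\text{a.s.},\qquad \mathbb E\,U_{t,T}(u)^\rho\le C_0 .$$

For $\sigma$-fields $\mathcal A,\mathcal B$, let $\alpha(\mathcal A,\mathcal B)=\sup|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$ over $A\in\mathcal A$ and $B\in\mathcal B$. The coefficient $\alpha(k)$ of an array is the supremum, over $t$ and $T$, of this quantity for the variables of row $T$ up to time $t$ and from time $t+k$ on.

## 3. Kernel estimation

### 3.1. Estimation procedure

Write $z=(u,x)$ and $Z_t=(t/T,X_{t,T})$. For a univariate kernel $K$, let $\mathbf K(w)=\prod_{j=0}^dK(w^j)$. The NW estimator is

$$\hat m(z)=\frac{\sum_t\mathbf K((Z_t-z)/h)\,Y_{t,T}}{\sum_t\mathbf K((Z_t-z)/h)} .$$

The local linear estimator $\check m(z)$ is the intercept in the least squares regression of $Y_{t,T}$ on $(Z_t-z)/h$ with the same weights.

### 3.2. Assumptions

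Fix $\rho>0$, $\beta>0$, $s>2$ and $C_0\ge1$. Let $S\subset\mathbb R^d$ be compact, and let $S^+$ be a closed cube containing $S$ in its interior.

- **(C1)** $\{X_{t,T}\}$ satisfies Definition 2.1.
- **(C2)** On $[0,1]\times S^+$, $f$ is bounded by $C_0$ and $C_0$-Lipschitz. On $[0,1]\times S$, $f\ge1/C_0$.
- **(C3)** On $[0,1]\times S^+$, $m$ is twice continuously differentiable, and its partial derivatives of orders $0,1,2$ are bounded by $C_0$.
- **(C4)** $K$ is symmetric and Lipschitz, integrates to one and vanishes outside $[-C_1,C_1]$.

The next conditions concern a real array $\{W_{t,T}\}$. The sets $B,B'$ range over the Borel subsets of $S^+$, and $|B|$ is Lebesgue measure.

- **(K1)** $\mathbb E[|W_{t,T}|^sI(X_{t,T}\in B)]\le C_0|B|$.
- **(K2)** $\mathbb E[|W_{t,T}W_{t',T}|I(X_{t,T}\in B,\,X_{t',T}\in B')]\le C_0|B||B'|$ whenever $|t-t'|\ge C_0$.
- **(K3)** The array $\{X_{t,T},W_{t,T}\}$ satisfies $\alpha(k)\le C_0k^{-\beta}$.

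Let $\mathcal P$ be the class of models (1) that satisfy (C1)–(C3), as well as (K1)–(K3) for both $W_{t,T}=1$ and $W_{t,T}=\varepsilon_{t,T}$. Every model covered by Theorem 4.2 of [16] belongs to $\mathcal P$ for some $C_0$. All our $O_p$ statements are uniform over the models satisfying the stated conditions with the given constants. As in [16], this section assumes $h\le CT^{-\xi}$ for some $\xi\in(0,1)$.

### 3.3. Uniform convergence rates for kernel averages

We first study

$$\hat\psi(z)=\frac1{Th^{d+1}}\sum_{t=1}^T\mathbf K\Big(\frac{Z_t-z}h\Big)W_{t,T}.$$

Put

$$\gamma=\beta(1-2/s),\qquad L=T^{1/(\beta+1)},\qquad \ell_0=h^{-d(2-2/s)/\gamma},$$

and define

$$\Delta_T=T^{1/s}+\min\big\{T^{1/s}L^{1-1/s},\sqrt{TLh^d}\big\},\qquad a_T=\sqrt{\frac{(1+h^d\min\{\ell_0,L\})\log T}{Th^{d+1}}}+\frac{\Delta_T}{Th^{d+1}} .$$

**Theorem 3.1.** *Assume (C4), (K1)–(K3) for $\{W_{t,T}\}$, and (K1) for the constant array $1$. If $a_T\to0$, then*

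$$\sup_{z\in[0,1]\times S}|\hat\psi(z)-\mathbb E\hat\psi(z)|=O_p(a_T).$$

Roughly, $L$ is the length of the longest strongly dependent stretch that (K3) permits in the sample. The term $\Delta_T$ is the largest contribution of one such stretch or of one outlier. The factor $1+h^d\min\{\ell_0,L\}$ accounts for the variance added by many shorter stretches. It is bounded when $\beta\ge(2s-2)/(s-2)$.

The term $T^{1/s}$ corresponds to the bandwidth restriction of Einmahl and Mason [5] for independent data. The quantity $T^{1/s}L^{1-1/s}$ is the scale of the polynomial term in Rio's Fuk–Nagaev inequality for a single sum [14, Chapter 6].

### 3.4. Uniform convergence rates for NW estimates

Let $I_h=[C_1h,1-C_1h]$ and

$$b_T=(T^\rho h^{d+\rho})^{-1/\max\{\rho,1\}} .$$

**Theorem 3.2.** *Assume (C4), $a_T\to0$ and $b_T\to0$. Then, uniformly over $\mathcal P$,*

$$\sup_{z\in I_h\times S}|\hat m(z)-m(z)|=O_p(a_T+hb_T+h^2). \tag{4}$$

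*If $K\ge0$, then also*

$$\sup_{z\in[0,1]\times S}|\check m(z)-m(z)|=O_p(a_T+h^2). \tag{5}$$

This contains (2). Under the conditions of [16], we have $h^d\ell_0\le1$ and $\theta\le(\gamma-1)/(\beta+1)$. Hence $\Delta_T^2\le4T^{1-\theta}$, and $a_T$ has the order of the first term of (2).

The nonstationarity bias $hb_T$ equals $T^{-\rho}h^{1-\rho-d}$ for $\rho\le1$ and $T^{-1}h^{-d/\rho}$ for $\rho\ge1$. It is of smaller order than $T^{-r}h^{-d}$ for every $\rho\ne1$. In (5), the corresponding term of [12] has disappeared.

For the rest of the main text, let $S=[0,1]^d$ and $S^+=[-1,2]^d$. In all lower bounds and necessity statements, $C_0$ is assumed to exceed a constant depending only on $d,s,\beta,\rho$ and, where it appears, $K$.

**Theorem 3.3.** *Under the conditions of Theorem 3.2 with $K\ge0$, there is $c>0$ such that*

$$\liminf_{T\to\infty}\ \sup_{\mathcal P}\ \mathbb P\Big(\sup_{z\in I_h\times S}|\hat m(z)-m(z)|\ge c\,(a_T+hb_T+h^2)\Big)>0 .$$

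**Corollary 3.1.** *Let $K\ge0$ satisfy (C4), and let $h=(\log T/T)^{1/(d+5)}$. The left-hand side of (4) is $O_p(h^2)$ uniformly over $\mathcal P$ if and only if*

$$\beta(2s-d-5)\ge(d+3)s\qquad\text{and}\qquad\rho\ge\frac{d+1}{d+4}. \tag{6}$$

The upper bounds are proved in Appendix A, and the last two results in Appendix B.

## 4. Minimax estimation

We now ask which of these losses are unavoidable. Define

$$\nu=\begin{cases}4/\beta,& d\ge2\text{ or }s\le3,\\[1mm] \dfrac{2s-2}{\beta(s-2)},& d=1,\ s>3,\ \gamma\ge1,\\[3mm] \dfrac{(3s-1)(\beta+1)}{(s-1)\beta}-4,& d=1,\ s>3,\ \gamma<1,\end{cases}\qquad d^*=\max\{d,\nu\}.$$

We call the case $d=1$, $s>3$, $\gamma=1$ *critical*. Let $\omega_T=(\log T)^{2-2/s}$ in the critical case and $\omega_T=\log T$ otherwise. The minimax rate turns out to be

$$r_T=\Big(\frac{\omega_T}T\Big)^{2/(d^*+5)}+T^{-2\rho/(d+\rho)} .$$

Our estimator combines two known ideas. The first is to check residuals at all scales, as in Davies and Kovac [2]. The second is the median-of-means principle of Nemirovsky and Yudin [11], which Lovas and Tukora [9] study under strong mixing.

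Consider the twice continuously differentiable functions on $[0,1]^{d+1}$ that obey the bounds in (C3). Let $g_1,g_2,\dots$ be a sequence that is dense among them in the supremum norm. At level $k\ge0$, put $h=2^{-k}$ and partition $(0,1]^{d+1}$ into cubic *cells* of side $h$. Cut each cell along the time axis into $\lceil\log T\rceil$ equal *slabs*. A function $g$ *fits* a slab $G$ if

$$\Big|\sum_{t:Z_t\in G}\big(Y_{t,T}-g(Z_t)\big)\Big|<h^2\,\#\{t:Z_t\in G\}. \tag{7}$$

It *passes* level $k$ if it fits more than half of the slabs of every cell. Empty slabs are never fitted, so only finitely many levels can be passed. Let $\hat k$ be the largest $k$ such that some $g_i$ passes all of the levels $0,\dots,k$, and let $\tilde m$ be the first such $g_i$. If no $g_i$ passes level $0$, put $\tilde m=0$. The construction uses $C_0$, but not $\beta$, $s$ or $\rho$.

**Theorem 4.1.** *For all $\beta>0$, $s>2$ and $\rho>0$, uniformly over $\mathcal P$,*

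$$\sup_{z\in[0,1]^{d+1}}|\tilde m(z)-m(z)|=O_p(r_T).$$

**Theorem 4.2.** *For all $\beta>0$, $s>2$ and $\rho>0$, there is $c>0$ such that*

$$\liminf_{T\to\infty}\ \inf_{\bar m}\ \sup_{\mathcal P}\ \mathbb P\Big(\sup_{z\in[0,1]^{d+1}}|\bar m(z)-m(z)|\ge c\,r_T\Big)\ge\frac12,$$

*where the infimum is over all estimators based on the $T$th row of the array.*

Slow mixing thus replaces $d$ by an effective dimension $d^*$. The second term of $r_T$ arises because Definition 2.1 allows the design to have a hole of width $T^{-\rho/(d+\rho)}$. Comparing $r_T$ with Stone's rate gives the last row of the table in the Introduction. For $d\ge4$, that rate survives even some nonsummable mixing rates. Deb and Mukherjee [3] found a related trade-off between dependence and complexity for empirical processes. Both theorems are proved in Appendix C.

## 5. Concluding remarks

We have identified the worst-case uniform error of the NW estimator and the minimax uniform error up to constant factors. As is usual for such statements, the least favorable models depend on $T$. They are absolutely regular at rate $k^{-\beta}$, so strengthening (K3) to absolute regularity would change none of the rates.

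The constants in our proofs are large, and $\tilde m$ is not designed for computation. Sharp constants and an efficient version of $\tilde m$ are not addressed here.

## Appendix A

We prove Theorems 3.1 and 3.2. In all appendices we drop the index $T$ from the variables and write

$$n=Th,\qquad p=h^d,\qquad N=np .$$

The constants $c,C>0$ may change from line to line and depend on neither $T$ nor the model. Asymptotic inequalities are meant for large $T$.

### Preliminaries

We use Rio's covariance inequality [14, Theorem 1.1]. If $\alpha=\alpha(\sigma(F),\sigma(F'))$ and $Q_F$ is the upper quantile function of $|F|$, then

$$|\operatorname{Cov}(F,F')|\le2\int_0^{2\alpha}Q_F(w)Q_{F'}(w)\,dw . \tag{8}$$

In particular, $|\operatorname{Cov}(F,F')|\le4\alpha^{1-2/s}\|F\|_s\|F'\|_s$, and

$$\mathbb E\big|\mathbb E[F|\mathcal A]-\mathbb EF\big|\le4\,\alpha(\mathcal A,\sigma(F))\,\|F\|_\infty . \tag{9}$$

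In the next two lemmas, $\mathcal G_1,\dots,\mathcal G_q$ are $\sigma$-fields and $\mathcal F_i=\mathcal G_1\vee\dots\vee\mathcal G_i$, which is trivial for $i\le0$. We put

$$\eta=\sum_{i=1}^{q-2}\alpha(\mathcal F_i,\mathcal G_{i+2}\vee\dots\vee\mathcal G_q).$$

For a sequence $\Psi=(\Psi_i)_{i\le q}$, let $\operatorname{osc}\Psi=\max_{i\le j}|\Psi_i+\dots+\Psi_j|$. The first lemma is a variant of [14, Theorem 6.1].

**Lemma A.1.** *Let $\Psi_i$ be centered and $\mathcal G_i$-measurable, with $\sum_i\mathbb E\Psi_i^2\le V$. For all $M,y>0$,*

$$\mathbb P\big(\operatorname{osc}\Psi>4M(y+1)+4V/M\big)\le4e^{-y}+22\eta+\sum_i\mathbb P(|\Psi_i|>M).$$

*Proof.* Put $\Psi_i'=\Psi_iI(|\Psi_i|\le M)$, $F_i=\exp(\Psi_i'/M)$ and $c_i=\mathbb E[F_i|\mathcal F_{i-2}]$. We have $e^x\le1+x+x^2$ on $[-1,1]$ and $|\mathbb E\Psi_i'|\le\mathbb E[\Psi_i^2I(|\Psi_i|>M)]/M$. Therefore $\mathbb EF_i\le1+\mathbb E\Psi_i^2/M^2$.

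By (9), $\sum_i|c_i-\mathbb EF_i|\le1$ outside an event of probability $4e\eta$. In that case, every product of distinct $c_i$ is at most $\exp(1+V/M^2)$. Along the indices of one parity, the partial products of $F_i/c_i$ form a positive martingale with mean one. It exceeds $e^y$ with probability at most $e^{-y}$.

Outside these events, all partial sums of the $\Psi_i'$ along that parity are at most $M(y+1)+V/M$. Apply this to both parities and both signs, and write the sum over an interval as a difference of partial sums. ∎

The second lemma replaces the union bound.

**Lemma A.2.** *Let $r_0\in\mathbb N$ and $0<\delta\le1/256$, and suppose $\eta\le\delta$. Let $\mathcal Z$ be a set with at most $\delta^{-r_0}$ elements. For each $z\in\mathcal Z$, let $\Psi_i(z)$ be $\mathcal G_i$-measurable with $\mathbb P(\operatorname{osc}\Psi(z)>x)\le\delta$. Then, with $R=3^{5r_0}$,*

$$\mathbb P\Big(\max_z\Big|\sum_{i=1}^q\Psi_i(z)\Big|>R\big(x+\max_{i,z}|\Psi_i(z)|\big)\Big)\le2\eta+\delta^{r_0}.$$

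*Proof.* Call an interval of indices *bad for $z$* if the sum of the $\Psi_i(z)$ over it exceeds $x$ in absolute value. For $\mathcal Z'\subset\mathcal Z$, let $P_k(\mathcal Z')$ be the probability that some $z\in\mathcal Z'$ has $3^k$ disjoint bad intervals. We claim that

$$P_{k+1}(\mathcal Z')\le P_k(\mathcal Z')^2+\eta. \tag{10}$$

Let $\tau$ be the first $i$ such that some $z\in\mathcal Z'$ has $3^k$ disjoint bad intervals in $[1,i]$. Let $E_i$ be the event that some $z\in\mathcal Z'$ has that many in $[i+2,q]$. If some $z\in\mathcal Z'$ has $3^{k+1}$ disjoint bad intervals, the last $3^k$ of them lie in $[\tau+2,q]$. Thus $P_{k+1}(\mathcal Z')\le\sum_i\mathbb P(\{\tau=i\}\cap E_i)$. Now $\{\tau=i\}\in\mathcal F_i$, $\mathbb P(E_i)\le P_k(\mathcal Z')$ and $\sum_i\mathbb P(\tau=i)=P_k(\mathcal Z')$. This proves (10).

Let $G=\lfloor\delta^{-1/2}/2\rfloor$, so that $G\ge\delta^{-1/4}$. We show by induction that $P_k(\mathcal Z')\le2\delta$ whenever $\#\mathcal Z'\le G^k$. The case $k=0$ is the hypothesis. If $\#\mathcal Z'\le G^{k+1}$, split $\mathcal Z'$ into $G$ sets of size at most $G^k$. This gives $P_k(\mathcal Z')\le2G\delta\le\delta^{1/2}$, and (10) gives $P_{k+1}(\mathcal Z')\le2\delta$.

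In particular, $P_{4r_0}(\mathcal Z)\le2\delta$. By (10), $2P_{k+1}\le\max\{(2P_k)^2,4\eta\}$. After $r_0$ further steps,

$$2P_{5r_0}(\mathcal Z)\le\max\{(4\delta)^{2^{r_0}},4\eta\}\le\max\{\delta^{r_0},4\eta\}.$$

Finally, suppose that $z$ has fewer than $R$ disjoint bad intervals. Run through $1,\dots,q$ and make a cut whenever the sum since the last cut exceeds $x$ in absolute value. There are at most $R$ pieces, and each contributes at most $x+\max_i|\Psi_i(z)|$. ∎

**Lemma A.3.** *Assume (K1)–(K3) for $\{W_t\}$ and (K1) for the constant array $1$, and let $h\le1$. Let $F_t=\varphi_t(X_t)W_t$, where $|\varphi_t|\le CI_Q$ for a set $Q\subset S^+$ with $|Q|\le Cp$. Then the sum of $F_t$ over $j\le\ell$ consecutive times has variance at most $Cj(p+p^2\Gamma(\ell))$, where*

$$\Gamma(\ell)=\begin{cases}\min\{\ell,\ell_0\},&\gamma>1,\\ \min\{\ell,\ell_0(\log2\ell)^{1-2/s}\},&\gamma=1,\\ \min\{\ell,\ell_0^\gamma\ell^{1-\gamma}\},&\gamma<1.\end{cases}$$

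*Proof.* We have $\mathbb E|F_t|^a\le Cp$ for $1\le a\le s$, so the covariances at lags below $C_0$ are $O(p)$. At lags $k\ge C_0$, (K2) and (8) bound them by

$$C\min\{p^2,p^{2/s}k^{-\gamma}\}=Cp^2\min\{1,(\ell_0/k)^\gamma\}.$$

Summing over $k$ proves everything except the second bound for $\gamma=1$. In that case $\beta=s/(s-2)$. By (8), the inequality $2ab\le a^2+b^2$ and Hölder's inequality, the variance is at most

$$C\sum_t\int_0^1Q_{F_t}(w)^2\min\{\ell,w^{-1/\beta}\}\,dw\le Cjp^{2/s}(1+\beta\log\ell)^{1-2/s}.$$

Since $p^{2/s}=p^2\ell_0$, the claim follows. ∎

### Proof of Theorem 3.1

We allow more general weights $\varphi_z(Z_t)$ in place of $\mathbf K((Z_t-z)/h)$. They are assumed to be bounded by $C$, to vanish for $\|Z_t-z\|>C_1h$, and to be $C/h$-Lipschitz in $z$. With $\lambda=Na_T$, we must show that the centered sums are uniformly $O_p(\lambda)$.

If $L>Tp$, then $\Delta_T\ge Tp\ge N$. Hence $a_T\to0$ implies

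$$L\le Tp,\qquad L\le\Delta_T=o(N). \tag{11}$$

Fix $D\ge1$. Cut $\{1,\dots,T\}$ into blocks of length $\ell=\lceil DL\rceil$, the last one possibly shorter. Let $\Psi_i(z)$ be the centered sum of $\varphi_z(Z_t)W_t$ over block $i$. Constants may depend on $D$, except in (14).

*Single blocks.* Partition $S^+$ into $O(1/p)$ equal cubes $Q_j$ with side between $h/2$ and $h$. Let $A_{ij}$ be the sum of $F_t=|W_t|I(X_t\in Q_j)$ over block $i$. By (K1), $\mathbb EA_{ij}^s\le C\ell^sp$, so $\mathbb P(A_{ij}>y)\le C\ell^sp/y^s$. On the other hand,

$$A_{ij}^2\le(2C_0+1)A_{ij}\max_tF_t+\sum_{|t-t'|\ge C_0}F_tF_{t'} .$$

So if $A_{ij}>y$, either $\max_tF_t>y/(4C_0+2)$ or the last sum exceeds $y^2/2$. By (K1) and (K2), this has probability at most $C(\ell p/y^s+\ell^2p^2/y^2)$. Use the first or the second bound, according to which term attains the minimum in $\Delta_T$. This gives

$$\mathbb P(A_{ij}>y)\le C\,\frac{\ell p}T\Big[\Big(\frac{\Delta_T}y\Big)^s+\Big(\frac{\Delta_T}y\Big)^2\Big]. \tag{12}$$

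There are $O(T/(\ell p))$ pairs $(i,j)$. Moreover, $\mathbb EA_{ij}\le C\ell p\le Cp\Delta_T$, and each $\varphi_z$ involves only $O(1)$ cubes. Therefore

$$\max_i\sup_z|\Psi_i(z)|=O_p(\Delta_T). \tag{13}$$

*Single points.* Cover $[0,1]$ by $\lceil1/h\rceil$ windows of length at most $h$. For $u$ in a given window, only $q=O(n/\ell)$ consecutive blocks contribute. Let $\mathcal G_i$ be generated by the variables in the $i$th of these blocks. Then

$$\eta\le C'n\ell^{-\beta-1}\le C'D^{-\beta-1}h, \tag{14}$$

with $C'$ independent of $D$.

By Lemma A.3, $\sum_i\mathbb E\Psi_i(z)^2\le V:=Cn(p+p^2\Gamma(L))$. We have $V\log T\le C\lambda^2$. For $\gamma>1$, this is immediate from the definition of $a_T$. For $\gamma\le1$, it follows from $TL^{1-\gamma}=(T^{1/s}L^{1-1/s})^2$ and

$$np^2\Gamma(L)\le Ch\log T\,\min\{TLp,TL^{1-\gamma}\}\le Ch\log T\,\Delta_T^2 .$$

Apply Lemma A.1 with $M=\lambda/\log T$ and $y=\log T$. As $\mathbb EA_{ij}=o(M)$, (12) yields $\sum_i\mathbb P(|\Psi_i(z)|>M)\le Chp(\log T)^s$. Hence, for every $z$,

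$$\mathbb P(\operatorname{osc}\Psi(z)>C\lambda)\le4/T+Ch+Chp(\log T)^s\le\delta:=T^{-\xi/2}.$$

*Uniformity.* Take a $T^{-2}$-net of $[0,1]\times S$ with $O(T^{2d+2})$ points. Replacing $z$ by a nearest net point changes the centered sum by at most

$$\frac C{T^2h}\sum_t\big(|W_t|I(X_t\in S^+)+C\big)=O_p(1).$$

Choose $r_0$ with $\delta^{-r_0}\ge T^{2d+3}$, and apply Lemma A.2 to the net points of each window. By (14), the exceptional probabilities add up to at most $4C'D^{-\beta-1}+o(1)$. Outside the exceptional events, all sums on the net are bounded by $R(C\lambda+\max_i\sup_z|\Psi_i(z)|)$. Since $D$ is arbitrary, (13) completes the proof. ∎

### Proof of Theorem 3.2

Let $\varphi:\mathbb R^d\to\mathbb R$ be bounded by $C$, $C/h$-Lipschitz and supported in a cube $Q\subset S^+$ of volume $O(p)$. Let $E$ be the event that $X_{t,T}$ or $X_t(t/T)$ lies in $Q$. Then $\mathbb P(E)\le Cp$, and

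$$\mathbb E|\varphi(X_{t,T})-\varphi(X_t(t/T))|\le C\,\mathbb E\big[\min\{1,U_{t,T}(t/T)/n\}\,I_E\big]\le Cpb_T. \tag{15}$$

Indeed, for $\rho\le1$ the second expectation is at most $Cn^{-\rho}=Cpb_T$. For $\rho>1$, Hölder's inequality bounds it by $Cn^{-1}p^{1-1/\rho}=Cpb_T$.

Write $\hat m-m=(\hat g^V+h\hat g^B)/\hat f$. Here $\hat f$ and $\hat g^V$ are the averages $\hat\psi$ with $W_t=1$ and $W_t=\varepsilon_t$, and

$$\hat g^B(z)=\frac1N\sum_t\mathbf K\Big(\frac{Z_t-z}h\Big)\frac{m(Z_t)-m(z)}h .$$

All three are covered by the preceding proof, so they are uniformly within $O_p(a_T)$ of their means. Moreover, $\mathbb E\hat g^V=0$.

In the other two means, (15) lets us replace $X_{t,T}$ by $X_t(t/T)$ at a cost of $O(b_T)$. By (C2), (C3) and a Riemann sum approximation, uniformly on $I_h\times S$,

$$\mathbb E\hat f(z)=f(z)+O(b_T+h+1/n),$$

$$\mathbb E\hat g^B(z)=f(z)\,\nabla m(z)^\top\!\int w\,\mathbf K(w)\,dw+O(b_T+h+1/n).$$

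The integral vanishes by symmetry, and $1/n\le h$ because $N\to\infty$. This proves (4).

For (5), put $e_t=(1,(Z_t-z)^\top/h)^\top$. The same arguments show that, uniformly on $[0,1]\times S$,

$$\frac1N\sum_t\mathbf K\Big(\frac{Z_t-z}h\Big)e_te_t^\top=f(z)\int_{\{u+hw^0\in[0,1]\}}\mathbf K(w)\binom1w\binom1w^{\!\top}dw+o_p(1).$$

The domain of integration contains the part of the support of $\mathbf K$ with $w^0\ge0$ or the part with $w^0\le0$. So the smallest eigenvalue of the leading term is bounded away from zero.

The estimator reproduces affine functions, so we may subtract from $Y_t$ the first-order Taylor polynomial of $m$ at $z$. What remains is $\varepsilon_t+O(h^2)$ wherever the weight is nonzero. The errors contribute $O_p(a_T)$, and the remainders contribute $O_p(h^2\sup\hat f)=O_p(h^2)$. ∎

## Appendix B

We prove Theorem 3.3 and Corollary 3.1. Fix a smooth bounded density $f_0$ on $\mathbb R^d$ that equals a constant $c_0>0$ on $S^+$. Note that $c_0\le1/3$.

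### Least favorable models

*Shift models.* Let $X_t$ be i.i.d. with density $f_0$, put $X_t(u)=X_t$, and let the errors be zero. Fix a box $Q\subset S$ of volume $O(p)$ and numbers $\pi,\delta\in(0,1]$. In row $T$, move each point that falls in $Q$ by $\delta h$ along the first axis, independently with probability $\pi$. Leave the other rows unchanged.

The resulting covariates are independent, with density at most $2\sup f_0$. Hence the model belongs to $\mathcal P$ if $m$ satisfies (C3) and

$$\pi\delta^\rho\,T^\rho h^{d+\rho}\le1. \tag{16}$$

*Burst models.* Rare long excursions are a classical source of counterexamples under mixing; see Doukhan, Massart and Rio [4]. We let them cluster in the covariate space. Fix disjoint cubes $Q_1,\dots,Q_J\subset S$ of volume $v$, with union $Q$, and disjoint intervals $H_1,\dots,H_A\subset[0,1]$. For each $a\le A$, let $\chi_a$ be a function with $0\le\chi_a\le I_{H_a\times Q}$.

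A *layer* with parameters $\ell\ge1$, $\pi\in(0,1)$ and $M\ge1$ is generated as follows.

1. At each $t\in\mathbb Z$, independently, a new *epoch* starts with probability $1/\ell$.
2. Each epoch is independently *active* with probability $\pi$.
3. Each active epoch independently receives a uniform label in $\{1,\dots,J\}$ and independent standard normal marks $\zeta_1,\dots,\zeta_A$.

Take independent layers $k=1,\dots,\Lambda$ with parameters $(\ell_k,\pi_k,M_k)$. We require either that $\Lambda=1$, or that $J=1$ and the $\ell_k$ are distinct powers of two. Let $I_k(t)$ indicate that $t$ lies in an active epoch of layer $k$, and let $\zeta_{k,a}(t)$ be the marks of that epoch. Call $t$ active if some $I_k(t)=1$, and let $\bar\pi$ be the probability of this event.

Given the layers, the $X_t$ are independent. At active times, $X_t$ is uniform on the labeled cube. At other times, it has density $(f_0-\bar\pi(Jv)^{-1}I_Q)/(1-\bar\pi)$. Thus $\{X_t\}$ is stationary with density $f_0$. For numbers $|\mu_{k,a}|\le1$, put

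$$Y_t=\sum_{k,a}M_kI_k(t)\chi_a(Z_t)\big(\zeta_{k,a}(t)+\mu_{k,a}\big).$$

The regression function is then

$$m=\frac1{c_0Jv}\sum_{k,a}M_k\pi_k\mu_{k,a}\chi_a. \tag{17}$$

**Lemma B.1.** *Suppose that $m$ satisfies (C3), that $|m|\le1$, and that*

$$\pi_k\le\ell_k^{-\beta},\qquad\sum_k\pi_k\le c_0Jv,\qquad\sum_k\pi_kM_k^s\le CJv,\qquad\sum_k\pi_kM_k^2\le CJv^2. \tag{18}$$

*Then the burst model belongs to $\mathcal P$ for $C_0$ large. The last condition is not needed if $\Lambda=\ell_1=1$.*

*Proof.* The second condition ensures that the density at inactive times is nonnegative and bounded. Conditions (C1) and (C2) are clear.

The state of a layer is either "inactive" or the current label and marks. It is a stationary Markov chain that is redrawn from its stationary law at the start of each epoch. Its absolute regularity coefficient at lag $j$ is therefore at most $2\pi_k(1-1/\ell_k)^j$. These coefficients are subadditive over independent processes. Also, $(X_t,\varepsilon_t)$ is a function of $t$, the states at $t$ and an independent uniform variable. Hence

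$$\alpha(j)\le2\sum_k\ell_k^{-\beta}e^{-j/\ell_k}\le Cj^{-\beta}.$$

Next, both $1$ and $|\varepsilon_t|$ are bounded by

$$\Xi_t=1+\sum_{k,a}M_kI_k(t)I(t/T\in H_a)\big(1+|\zeta_{k,a}(t)|\big).$$

For $b\in\{2,s\}$, Rosenthal's inequality for independent nonnegative summands and Hölder's inequality give

$$\mathbb E[\Xi_t^bI(t\text{ active})]\le C\sum_k\pi_kM_k^b+C\Big(\sum_k\pi_kM_k\Big)^b\le C\sum_k\pi_kM_k^b .$$

Let $f_t$ be the conditional density of $X_t$ given the layers. By (18), for all $x$,

$$\mathbb E[\Xi_t^sf_t(x)]\le C+\frac C{Jv}\sum_k\pi_kM_k^s\le C,\qquad\mathbb E[\Xi_t^2f_t(x)^2]\le C+\frac C{Jv^2}\sum_k\pi_kM_k^2\le C.$$

The first bound yields (K1). The second yields (K2), by conditional independence and the Cauchy–Schwarz inequality. If $\Lambda=\ell_1=1$, the observations are independent and (K2) follows from (K1). ∎

Call an epoch *long* if it is active and has length at least $\ell$. We will use the following fact when $\ell=1$ or $\ell\to\infty$.

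**(E)** Consider an interval of $n_0$ time points with $n_0/\ell\to\infty$. By Chebyshev's inequality, the first $\lfloor n_0/(2\ell)\rfloor$ epochs starting after its left endpoint lie inside it with probability tending to one. Each of these epochs is long, independently, with probability at least $\pi/3$.

### Proof of Theorem 3.3

By Appendix A, $c\le\hat f\le C$ on $I_h\times S$ with probability tending to one, uniformly over $\mathcal P$. It therefore suffices to bound from below the supremum of $|\Sigma(z)|$, where

$$\Sigma(z)=\sum_t\mathbf K\Big(\frac{Z_t-z}h\Big)\big(Y_t-m(z)\big).$$

With $\ell_*=\min\{\ell_0,L\}$, the target $N(a_T+hb_T+h^2)$ has the order of the largest of the six terms

$$Nh^2,\quad Nhb_T,\quad T^{1/s},\quad\min\{T^{1/s}L^{1-1/s},\sqrt{TLp}\},\quad\sqrt{N\log T},\quad\sqrt{np^2\ell_*\log T}.$$

We treat each term along the subsequence on which it is the largest.

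Choose an interval $[w_0,w_0+\kappa]\subset(0,C_1)$ with $0<\kappa\le1$ on which $K\ge c$. For every cube of side $\kappa h$ in $[1/4,3/4]^{d+1}$, there is then a point $z\in I_h\times S$ such that $\mathbf K((\cdot-z)/h)\ge c$ on the cube. We call it the point attached to the cube. Let $z_0=(1/2,\dots,1/2)$.

*First term.* Take i.i.d. covariates with density $f_0$, zero errors and $m(u,x)=(u-1/2)^2$. Then $\Sigma(z_0)$ has mean at least $cNh^2$ and standard deviation $O(h^2\sqrt N)$.

*Second term.* Take $m(u,x)=x^1$ and the shift model with

$$Q=(1/2,\dots,1/2)+h\big([w_0,C_1]\times[-C_1,C_1]^{d-1}\big).$$

Let $(\pi,\delta)=(b_T,1)$ if $\rho\le1$, and $(\pi,\delta)=(1,b_T)$ if $\rho>1$. Then (16) holds. Without the shift, $\Sigma(z_0)$ would have mean zero. With it,

$$\mathbb E\Sigma(z_0)=-(1+o(1))\,c_0Nh\,\pi\int_{w_0}^{w_0+\delta}wK(w)\,dw\le-cNhb_T .$$

The standard deviation is $O(h\sqrt N)$. This is negligible because $Nhb_T\ge\sqrt{N\log T}$.

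In the remaining cases we use a single layer, with $v=(\kappa h)^d$, cubes in $[1/4,3/4]^d$, $\chi_a=I_{H_a\times Q}$ and all $\mu_{k,a}=0$. Thus $m=0$. Conditionally on everything except the marks, $\Sigma$ is a centered Gaussian process.

*Third and fourth terms.* Take $J\asymp1/p$, $A=1$, $H_1=[0,1]$ and $\pi=\ell/T$, where

$$(\ell,M)=(1,T^{1/s})\qquad\text{or}\qquad(\ell,M)=\big(L,\min\{(T/L)^{1/s},\sqrt{Tp/L}\}\big).$$

By (11), $M\ge1$ and $\ell=o(n)$. Lemma B.1 applies, and $M\ell$ is the term in question.

By (E), there is a long epoch in $[T/3,2T/3]$ with probability bounded away from zero. Its first $\lceil\ell\rceil$ points $Z_t$ lie in a cube of side $\kappa h$. Since $K\ge0$, the conditional standard deviation of $\Sigma$ at the attached point is at least $cM\ell$. This gives the required bound.

*Fifth and sixth terms.* Take $J=1$ and

$$(\ell,\pi,M)=(1,c_0v,1)\qquad\text{or}\qquad(\ell,\pi,M)=\big(\ell_0,\ell_0^{-\beta},p^{-1/(s-2)}\big).$$

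In the second case, $\pi M^s=p$ and $\pi M^2=p^2$. So Lemma B.1 applies in both cases.

We check that $n\pi/\ell\to\infty$. In the first case this holds because $N\to\infty$. In the second, the sixth term is the largest, while $np^2\ell_*\log T=o(TLp)$. Using $p^2\le\ell_*^{-\gamma}$, we obtain

$$TL^{1-\gamma}\le np^2\ell_*\log T\le n\ell_*^{1-\gamma}\log T .$$

Thus $(L/\ell_*)^{\gamma-1}\ge1/(h\log T)$, which forces $\gamma>1$ and $\ell_*=\ell_0$. Consequently,

$$n\pi/\ell=h(L/\ell_0)^{\beta+1}\ge h(h\log T)^{-(\beta+1)/(\gamma-1)}\to\infty .$$

Now take $A\asymp1/h$ intervals $H_a\subset[1/3,2/3]$ of length $\kappa h$, separated by gaps of length $2C_1h$. Let $z_a$ be attached to $H_a\times Q$. The variables $\Sigma(z_a)$ involve different marks, so they are conditionally independent.

By (E), each $H_a$ contains at least $cn\pi/\ell$ long epochs with probability tending to one, uniformly in $a$. By Markov's inequality, this holds for at least half of the intervals with probability tending to one. For these, the conditional variance of $\Sigma(z_a)$ is at least $cn\ell\pi M^2$. Since $\log A\ge c\log T$,

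$$\max_a|\Sigma(z_a)|\ge c\sqrt{n\ell\pi M^2\log T}$$

with probability tending to one. The right-hand side has the order of the fifth or sixth term, respectively. ∎

### Proof of Corollary 3.1

Here $Nh^2=\sqrt{N\log T}=h^{-2}\log T=o(\sqrt{TLp})$. So $\Delta_T=O(Nh^2)$ if and only if

$$\frac{s+\beta}{s(\beta+1)}\le\frac2{d+5},$$

which is the first condition of (6). This condition implies $\beta>(2s-2)/(s-2)$, and hence $p\ell_0\le1$. It is therefore equivalent to $a_T=O(h^2)$. Likewise, the second condition of (6) is equivalent to $b_T=O(h)$. Theorem 3.2 gives sufficiency.

By Hölder's inequality, $\mathcal P$ shrinks when $s$, $\beta$ or $\rho$ increases. If (6) fails, increase these parameters until one condition fails by a small margin and the other holds. Then $a_T\to0$ and $b_T\to0$, and Theorem 3.3 gives necessity. ∎

## Appendix C

We prove the results of Section 4. Put $h_T=(\omega_T/T)^{1/(d^*+5)}$ and $h_T'=T^{-\rho/(d+\rho)}$.

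### Proof of Theorem 4.1

For a large constant $D$, consider the levels with $D\max\{h_T,h_T'\}\le h\le1$. Put $q=\lceil\log T\rceil$ and $n'=Th/q$. A slab covers $n'+O(1)$ time points, and $n'\ge T^{1/2}$. We first show that $m$ passes all these levels with probability tending to one.

*One slab.* We claim that, for any $\epsilon>0$ and $D$ large enough, $m$ fits each given slab with probability at least $1-\epsilon$.

Let $Q$ be the spatial cube of the slab. Comparing it with the concentric cube of side $h/2$, we get from (C1) and (C2) that

$$\mathbb P(X_t\in Q)\ge C_0^{-1}2^{-d}p-C_0(4/n)^\rho .$$

Since $n^\rho p\ge D^{d+\rho}$, the expected number of points in the slab is at least $c_1n'p$ for large $D$, where $c_1=2^{-d-2}/C_0$.

Cut the time range of the slab into blocks of length $\lceil D_1\ell'\rceil$, where $\ell'=(n')^{1/(\beta+1)}$. For these blocks, $\eta\le CD_1^{-\beta-1}$. Apply Lemmas A.1 and A.3, taking $D_1$, $y$ and $M/\sqrt V$ to be large constants depending on $\epsilon$. With probability at least $1-\epsilon$, the sums of $I(X_t\in Q)$ and of $\varepsilon_tI(X_t\in Q)$ over this time range are both within

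$$C_\epsilon\sqrt{n'(p+p^2\Gamma(\ell'))}=C_\epsilon\,n'ph^2\Big(\frac1{n'ph^4}+\frac{\Gamma(\ell')}{n'h^4}\Big)^{1/2} \tag{19}$$

of their means. We have

$$\frac1{n'ph^4}\le\frac{C\omega_T}{Th^{d+5}},\qquad\frac{\Gamma(\ell')}{n'h^4}\le C\Big(\frac{\omega_T}{Th^{\nu+5}}\Big)^b$$

for some $b>0$. The second bound is obtained as follows.

- If $d\ge2$ or $s\le3$, use $\Gamma(\ell')\le\ell'$. Then $b=\beta/(\beta+1)$.
- If $d=1$, $s>3$ and $\gamma\ge1$, use the second entry of the minimum defining $\Gamma$, with $\ell_0=h^{-\nu}$. Then $b=1$.
- If $d=1$, $s>3$ and $\gamma<1$, the second entry gives the bound $h^{2/s-6}(n')^{-b}$ with $b=(\beta+\gamma)/(\beta+1)$. Here $6-2/s=b(\nu+4)$.

Since $h\ge Dh_T$, the quantity (19) is at most $c_1n'ph^2/3$ for large $D$. The slab then contains at least $2c_1n'p/3$ points, and (7) holds for $g=m$. This proves the claim.

*All cells.* Fix a level and one of its $1/h$ time intervals. Let $\mathcal G_i$ be generated by the observations in the $i$th of its $q$ subintervals. Then $\eta\le Cq(n')^{-\beta}$. For each of the $h^{-d}\le T$ spatial cubes $Q$, let $\Psi_i(Q)$ indicate that $m$ does not fit the $i$th slab over $Q$.

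Put $\delta=T^{-\min\{\beta,1\}/4}$, so that $\eta=o(\delta)$. Choose $r_0$ with $\delta^{r_0}\le T^{-2}$, and let $R=3^{5r_0}$. Note that $R$ depends only on $\beta$.

Fix $Q$, and let $c_i=\mathbb E[\Psi_i(Q)|\mathcal F_{i-2}]$. By (9), all $c_i$ are at most $2\epsilon$ outside an event of probability $4\eta/\epsilon$. For any $j$ indices of equal parity, successive conditioning shows that the event "$\Psi_i(Q)=1$ and $c_i\le2\epsilon$ at each of them" has probability at most $(2\epsilon)^j$. There are at most $2^q$ index sets, so

$$\mathbb P\Big(\sum_i\Psi_i(Q)>\frac q{4R}\Big)\le2^q(2\epsilon)^{q/(8R)}+\frac{4\eta}\epsilon\le\delta,$$

provided that $\epsilon$ is a small enough constant depending on $R$. This choice of $\epsilon$ fixes $D$.

Now apply Lemma A.2. Outside an event of probability $2\eta+T^{-2}$, every cell over this time interval has at most $q/4+R<q/2$ slabs that $m$ does not fit. Summed over the time intervals and the levels, the exceptional probability is at most

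$$Cq^{1+\beta}T^{-\beta}h_T^{-1-\beta}+o(1).$$

This tends to zero, because $\nu+4>1/\beta$ in all cases.

*Conclusion.* Let $h$ be the smallest side length considered, so that $h^2\asymp r_T$. Suppose that $m$ passes all levels down to $h$. Since (7) is a strict inequality, some $g_i$ does too, and hence so does $\tilde m$. In each cell of side $h$, the functions $m$ and $\tilde m$ then fit a common slab. The average of $g=\tilde m-m$ over the points of that slab is less than $2h^2$ in absolute value. By continuity, each cell contains a point where $|g|\le2h^2$.

Consider a cube made of $3^{d+1}$ cells, with center $z$. On it, $g$ differs from its first-order Taylor polynomial at $z$ by $O(h^2)$. Evaluate this polynomial at the points just found in two opposite corner cells, chosen according to the signs of $\nabla g(z)$. This gives

$$|g(z)|+\frac h2\sum_{j=0}^d|\partial_jg(z)|\le Ch^2 .$$

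Hence $|g|\le Ch^2$ on the whole cube. Such cubes cover $[0,1]^{d+1}$. ∎

### Proof of Theorem 4.2

It suffices to treat the two terms of $r_T$ separately.

*The design term.* Let $h=h_T'$, and take the shift model with $Q=(0,h)^d$ and $\pi=\delta=1$. Then (16) holds, and no covariate falls in $Q$. Let $\phi\ne0$ be a smooth function supported in $(0,1)^d$. For small $c$, the functions $m=0$ and $m(u,x)=ch^2\phi(x/h)$ both satisfy (C3), and they produce the same data. Under one of them, any estimator errs by a constant multiple of $h^2$ with probability at least $1/2$.

*The stochastic term.* Let $h=h_T$ and $n'=n/\log T$. We use burst models with $J=1$, $Q=[0,v^{1/d}]^d$ for some $v\ge h^d$, $A=\lfloor1/h\rfloor$ and $H_a=((a-1)h,ah)$. Let $\phi\ge0$ be smooth, supported in $(0,1)^{d+1}$, with maximum one. Put $\chi_a(u,x)=\phi(u/h-a+1,x/h)$.

Suppose that the layers satisfy (18), as far as Lemma B.1 requires it, and that

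$$\ell_k\le Cn'\pi_k,\qquad\sigma:=\frac1{v\sqrt{\Lambda n'}}\sum_kM_k\sqrt{\ell_k\pi_k}\asymp h^2. \tag{20}$$

For a small constant $c_2$, put $\mu_k=c_2\sqrt{\ell_k/(\Lambda n'\pi_k)}$, so that $\mu_k\le1$. Let $P_a$ be the model with $\mu_{k,a}=\mu_k$ and $\mu_{k,a'}=0$ for $a'\ne a$. Let $P_0$ be the model in which all shifts are zero. By (17), the regression function of $P_a$ is $(c_2/c_0)\sigma\chi_a$. It satisfies (C3) for small $c_2$, so $P_a\in\mathcal P$. These functions are separated by a constant multiple of $h^2$ in the supremum norm.

The epochs, their activity and the covariates have the same law under all hypotheses. Given these, $P_a$ and $P_0$ differ only through a shift of the $a$th marks of the active epochs that meet $H_a$. In layer $k$, the expected number of such epochs is at most $\pi_k(1+n/\ell_k)\le2\pi_kn/\ell_k$. Hence the Kullback–Leibler divergence satisfies

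$$\mathrm{KL}(P_a,P_0)\le\sum_k\mu_k^2\pi_kn/\ell_k=c_2^2\log T .$$

By Fano's inequality, every rule for identifying $a$ has maximal error probability at least $1-(c_2^2\log T+\log2)/\log A$. This exceeds $1/2$ for small $c_2$, which gives the lower bound.

It remains to choose the layers. Outside the critical case, $n'=h^{-4-d^*}$ and one layer suffices. In the following table, $\ell=1$ in the first row and $\ell=\pi^{-1/\beta}$ in the others.

| Case | $v$ | $\pi$ | $M$ | $\ell/n'$ |
|---|---|---|---|---|
| $\nu\le d$ | $h^d$ | $c_0h^d$ | $1$ | $h^{d+4}$ |
| $\nu>d\ge2$ | $h^2$ | $h^4$ | $1$ | $h^4$ |
| $\nu>d=1,\ s\le3$ | $h$ | $h^4$ | $h^{-1}$ | $h^4$ |
| $\nu>d=1,\ s>3,\ \gamma>1$ | $h$ | $h^{(2s-2)/(s-2)}$ | $h^{-1/(s-2)}$ | $h^4$ |
| $\nu>d=1,\ s>3,\ \gamma<1$ | $h$ | $h^{(3s-1)/(s-1)}$ | $h^{-2/(s-1)}$ | $\pi$ |

In every row, $\pi\le c_0v$, $\pi M^s\le v$ and $\ell/n'\le C\pi$. In rows two to four, $\pi M^2=v^2$. In row five, $\pi M^2=h^{(3s-5)/(s-1)}\le v^2$. Finally, $\sigma^2=(\ell/n')\pi M^2/v^2$ equals $c_0h^4$ in the first row and $h^4$ in the others.

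In the critical case, $n'=h^{2/s-6}(\log T)^{1-2/s}$ and $\ell_0=h^{2/s-2}$. Let $\ell_1,\dots,\ell_\Lambda$ be the powers of two between $\ell_0$ and $(n')^{1/(\beta+1)}$. Since $s>3$ and $\beta=s/(s-2)$, we have $(6-2/s)/(\beta+1)>2-2/s$. Hence $\Lambda\asymp\log T$. Take

$$v=h,\qquad\pi_k=\ell_k^{-\beta},\qquad M_k=\Big(\frac h{\Lambda\pi_k}\Big)^{1/s}.$$

Then $\ell_k\le n'\pi_k$, $\sum_k\pi_k\le2h^2$, $M_k\ge1$ and $\sum_k\pi_kM_k^s=v$. Because $\gamma=1$, we also have $\pi_kM_k^2=(h/\Lambda)^{2/s}/\ell_k$. It follows that $\sum_k\pi_kM_k^2\le2h^{2/s}/\ell_0=2v^2$ and

$$\sigma=\Lambda^{1/2-1/s}h^{1/s-1}(n')^{-1/2}\asymp h^2 .$$

Thus (18) and (20) hold in this case too. ∎
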